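\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nolistsep}

\theoremstyle{plain}
\newtheorem*{Thm}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{Maincorollary}[Maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
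\newcommand{\Dpoly}{\mathcal{D}_{\mathrm{poly}}}
\newcommand{\rn}{\mathbf{n}}
\newcommand{\rmod}{\mathbf{m}}
\newcommand{\ra}{\mathbf{a}}
\newcommand{\rW}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A Structure Theorem for Thin Level Sets of\\ Multiplicative Functions and Waring's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter showed that a level set of a multiplicative function with positive density is pseudo-random apart from an almost periodic component. We prove a structure theorem for level sets that may have as few as $N^\eps$ elements up to $N$, with no assumption on the distribution of the primes involved. It takes the form of a log-free Weyl inequality for all polynomial phases. As a consequence, the Hilbert--Waring theorem holds in every level set of a finite-valued multiplicative function where counting does not rule it out.
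\begin{Thm}
Let $E$ be a non-empty level set of a multiplicative function with finitely many values, and let $k\in\N$. The following are equivalent:
\begin{itemize}
\item there is $\eps>0$ such that $|E\cap[1,N]|\geq N^\eps$ for all large $N$;
\item there is $s\in\N$ such that every large multiple of $\gcd(E)^k$ is a sum of at most $s$ numbers $n^k$ with $n\in E$.
\end{itemize}
\end{Thm}
For these sets we also show that congruences are the only obstruction to polynomial single recurrence along a shift $E-r$. The main new tool is a minor arc estimate for products of sparse random integers, which rests on a sum-product argument modulo a random integer.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper is about the additive behaviour of multiplicatively defined sets that are far too thin to have positive density.

Given a multiplicative function $f\colon\N\to\C$ and $z\in\C$, we write
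\[
E(f,z):=\{n\in\N: f(n)=z\}
\]
for the corresponding \emph{level set}. Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter \cite{BKLR} proved that every level set $E$ of positive density is Gowers uniform relative to an almost periodic superset. They deduced that $E-r$ is good for polynomial multiple recurrence unless a congruence prevents it. Positive density is essential to their argument. By a theorem of Ruzsa \cite{Ruzsa}, it confines $f$ to a finite group on almost all primes (when $z\neq0$), and the work of Frantzikinakis and Host \cite{FH} then applies. For a set of density zero, Gowers uniformity of the indicator function is automatic and carries no information.

\begin{Example}\label{ex:intro}
Each of the following is a level set of a multiplicative function with finitely many values:
\begin{enumerate}[label=(\arabic*)]
\item the sums of two squares, the $k$-th powers and the $k$-full numbers;
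\item the set $\{n:F(n)\equiv a\bmod b\}$, where $F\colon\N\to\Z$ is multiplicative and $b$ is prime;
\item the set $\langle\cP\rangle$ of integers all of whose prime factors lie in an arbitrary set of primes $\cP$, and the set of squarefree elements of $\langle\cP\rangle$.
\end{enumerate}
\end{Example}

In the last example $\cP$ can be chosen adversarially. It can have long gaps, and at each scale it can be confined to a short interval, a residue class or a Bohr set. We show that multiplicativity alone still forces additive pseudo-randomness, provided that the set is large in the following weak sense. Throughout, $[N]:=\{n\in\N:n\leq N\}$.

\begin{Definition}
A set $E\subset\N$ has \emph{polynomial growth} if there is $\eps>0$ such that $|E\cap[N]|\geq N^\eps$ for all large $N$.
\end{Definition}

Our results apply to the following class of level sets, in which $f$ may take infinitely many values.

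\begin{Definition}\label{def:rich}
A set $\cA\subset\N\setminus\{1\}$ is \emph{rich} if its elements are pairwise coprime and, for some $\sigma\in(0,1)$,
\begin{equation}\label{eq:rich}
\liminf_{x\to\infty}\ \frac1{\log x}\sum_{a\in\cA\cap[x]}a^{-\sigma}>0.
\end{equation}
Let $\Dpoly$ be the family of non-empty level sets $E(f,z)$, with $f$ an arbitrary multiplicative function, such that either $z=0$ or $f$ equals $1$ on some rich set.
\end{Definition}

Any pairwise coprime subset of $\N\setminus\{1\}$ with polynomial growth is rich, but rich sets can be much thinner. An example is the set of primes in $\bigcup_j[y_j,2y_j]$, where $y_1$ is large and $y_{j+1}=\exp(\sqrt{y_j})$.

\begin{Proposition}\label{prop:class}
The family $\Dpoly$ contains
\begin{enumerate}[label=(\roman*)]
\item every level set with polynomial growth of a multiplicative function with finitely many values;
\item every level set with positive density of an arbitrary multiplicative function.
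\end{enumerate}
\end{Proposition}

Gowers norms are not a suitable measure of pseudo-randomness at this sparsity. If $\nu$ is a probability measure on $o(\sqrt N)$ points of $[N]$, then the diagonal terms alone make the $U^2$-norm of $N\nu$ unbounded. We test against polynomial phases instead. Write $e(x):=e^{2\pi ix}$, let $\|x\|$ be the distance from $x$ to $\Z$, and let $\cm$ be the set of multiplicative functions of modulus at most $1$.

\begin{Definition}
The \emph{height at scale $X\geq1$} of $P(x)=\alpha_0+\alpha_1x+\dots+\alpha_Dx^D\in\R[x]$ is
\[
H_X(P):=\min_{q\in\N}\ \max\big\{q,\ X\|q\alpha_1\|,\ \dots,\ X^D\|q\alpha_D\|\big\}.
\]
\end{Definition}

Thus $1\leq H_X(P)\leq X^D$. Bounded height means that, on $[X]$, the function $e(P(n))$ is a periodic function times a slowly varying one. Our main result says that these are the only polynomial phases with which a suitably weighted level set can correlate.

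\begin{Maintheorem}[Structure theorem for $\Dpoly$]\label{thm:A}
Let $E\in\Dpoly$, $r\in E$ and $u\in\N$. There exist $\eps>0$ and, for all large $N$, probability measures $\nu_N$ on $E\cap(r+u\Z)\cap[\eps N,N]$, with $\max_n\nu_N(n)\leq N^{-\eps}$, that have the following property. For every $D\in\N$ there are $c,C>0$, independent of $N$, such that
\begin{equation}\label{eq:main}
\Big|\sum_n\nu_N(n)\,g(n)\,e(P(n))\Big|\leq C\,H_N(P)^{-c}
\end{equation}
for all $P\in\R[x]$ of degree at most $D$ and all $g\in\cm$.
\end{Maintheorem}

In particular, every set in $\Dpoly$ has polynomial growth. The weights $\nu_N$ cannot be replaced by normalized counting measure (Example~\ref{ex:weights}).

\begin{Remark}
Theorem~\ref{thm:A} gives a decomposition into a structured and a uniform part. Fix $Q\in\N$, and let $\nu_N^{\mathrm{str}}$ be the convolution of $\nu_N$ with the uniform measure on $\{Q!\,j:1\leq j\leq N/(Q^2Q!)\}$. As $N\to\infty$, this measure is asymptotically invariant under translation by $Q!$. The Fourier transform of $\nu_N-\nu_N^{\mathrm{str}}$ at $\alpha$ is $O(1/Q)$ if $H_N(\alpha x)\leq Q$, and it is $O(Q^{-c})$ otherwise by \eqref{eq:main}.
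\end{Remark}

We turn to applications. Call a non-empty set $V\subset\N$ a \emph{basis} if there is $s\in\N$ such that every sufficiently large multiple of $\gcd(V)$ is a sum of at most $s$ elements of $V$. Hilbert \cite{Hilbert} proved that the $k$-th powers form a basis, and Kamke \cite{Kamke} extended this to polynomials. Their theorems are the case $E=\N$ of the next result.

\begin{Maintheorem}\label{thm:B}
Let $E\in\Dpoly$, and let $p\in\Z[x]$ be non-constant with positive leading coefficient. Then $p(E)\cap\N$ is a basis.
\end{Maintheorem}

A basis must have polynomial growth, so for functions with finitely many values we obtain a complete answer.

\begin{Maincorollary}\label{cor:C}
Let $E$ be a non-empty level set of a multiplicative function with finitely many values, and let $p\in\Z[x]$ be non-constant with positive leading coefficient. The following are equivalent:
\begin{itemize}
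\item $E$ has polynomial growth;
\item $E$ is a basis;
\item $p(E)\cap\N$ is a basis.
\end{itemize}
\end{Maincorollary}

For instance, if $\cP$ is any set of primes with polynomial growth, or merely a rich one, then every positive integer is a sum of boundedly many $k$-th powers of squarefree elements of $\langle\cP\rangle$. Some restriction on $f$ is necessary in Corollary~\ref{cor:C}: there is a level set that has polynomial growth, is a multiplicative semigroup, and is not a basis (Example~\ref{ex:semigroup}).

Our second application is a version of the Furstenberg--S\'ark\"ozy theorem \cite{Furstenberg,Sarkozy} for thin level sets.

\begin{Maincorollary}\label{cor:D}
Let $E\in\Dpoly$ and $r\in\Z$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $E\cap(r+u\Z)\neq\emptyset$ for every $u\in\N$;
\item $E-r$ is a set of recurrence, i.e.\ for every invertible measure preserving system $(X,\mathcal B,\mu,T)$ and $A\in\mathcal B$ with $\mu(A)>0$ there is a non-zero $n\in E-r$ with $\mu(A\cap T^{-n}A)>0$;
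\item for all commuting invertible measure preserving transformations $T_1,\dots,T_\ell$ of a probability space $(X,\mathcal B,\mu)$, all $A\in\mathcal B$, all $\delta>0$ and all $p_1,\dots,p_\ell\in\Z[x]$ with $p_i(0)=0$, the set
\[
\big\{n\in(E-r)\cap\N:\ \mu\big(A\cap T_1^{-p_1(n)}\cdots T_\ell^{-p_\ell(n)}A\big)>\mu(A)^2-\delta\big\}
\]
has polynomial growth.
\end{enumerate}
In particular, all three hold whenever $r\in E$.
\end{Maincorollary}

Corollary~\ref{cor:D} concerns single recurrence. We do not obtain multiple recurrence along thin level sets.

\paragraph{Earlier work:}
For counting measure on $[N]$ and linear $P$, cancellation in \eqref{eq:main} goes back to Daboussi (see \cite{DD}) and to Montgomery and Vaughan \cite{MV}. Matthiesen \cite{Matthiesen} proved orthogonality to nilsequences for a class of multiplicative functions that includes the indicator function of the sums of two squares. That class requires a positive proportion of the primes, as well as regularity in arithmetic progressions. Harper \cite{Harper} and Drappeau and Shao \cite{DS} treated exponential sums over $(\log N)^C$-smooth numbers for large $C$, and \cite{DS} solves Waring's problem for them. Waring's problem has also been solved in all sets of sufficiently large density \cite{Salmensuu} and in sets with restricted digits \cite{Green}. The closest result known to us that assumes only multiplicative structure and polynomial growth is due to Einsiedler and Fish \cite{EF}, who classified the measures on the circle that are invariant and ergodic under a semigroup of polynomial growth.

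The proof of Theorem~\ref{thm:A} rests on a Weyl inequality for products $n_1\cdots n_k$ of sparse variables (Theorem~\ref{thm:weyl}). Multilinear sums of $e(an_1\cdots n_k/q)$ were estimated by sum-product methods by Bourgain, Glibichuk and Konyagin \cite{BGK} and by Bourgain \cite{B08,B09}. Those estimates need more than $q$ terms. We must deal with sums of $N^\eps$ terms when $q$ is as large as $N^{1/2}$, and so we do not work modulo $q$. We show instead that iterated sums and products of the variables nearly fill their range in the integers, by proving that they nearly equidistribute modulo the next variable. The randomness of this modulus lets us treat it almost as a prime. From \cite{BKT,BGK,GK,BIW} we borrow the scheme of flattening measures by the Balog--Szemer\'edi--Gowers theorem, the closure of good dilations under field operations, and the ratio set argument. The general plan of expanding a sparse set additively to prove a log-free Weyl inequality also appears in \cite{Green}.

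\paragraph{Structure of the paper:}
Section~\ref{sec:prelim} collects standard tools and proves Proposition~\ref{prop:class}. Section~\ref{sec:weyl} proves the Weyl inequality for products. In Section~\ref{sec:structure} we construct the measures $\nu_N$ and prove Theorem~\ref{thm:A}. Section~\ref{sec:appl} contains the proofs of Theorem~\ref{thm:B} and Corollaries~\ref{cor:C} and~\ref{cor:D}, followed by examples showing that the hypotheses are needed.

\section{Preliminaries}\label{sec:prelim}

Random variables are printed in boldface, and a \emph{value} of a random variable means a value taken with positive probability. We often use the divisor bound $\tau(w)=w^{o(1)}$.

\subsection{Sumsets and bilinear forms}

The following facts can be found in \cite[Chapters 2 and 6]{TV}.

\begin{Lemma}\label{lem:sumsets}
Let $U,V,W$ be finite non-empty subsets of an abelian group and let $L\geq2$.
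\begin{enumerate}[label=(\alph*)]
\item (Ruzsa triangle inequality) $|U-V|\,|W|\leq|U-W|\,|W-V|$.
\item (Ruzsa covering lemma) For either sign, $U$ is covered by at most $|U\pm V|/|V|$ translates of $V-V$.
\item (Pl\"unnecke--Ruzsa inequality) If $|U-U|\leq L|U|$, then every sum of $s$ sets, each equal to $U$ or $-U$, has at most $L^{s}|U|$ elements.
\item (Balog--Szemer\'edi--Gowers theorem) Suppose that $|U|=|V|=n$, and that the differences of at least $n^2/L$ pairs in $U\times V$ lie in a set of size at most $Ln$. Then there are $U'\subset U$ and $V'\subset V$ with $|U'|,|V'|\geq L^{-O(1)}n$ and $|U'-V'|\leq L^{O(1)}n$. The implied constants are absolute.
\end{enumerate}
\end{Lemma}

We also need Vinogradov's bilinear estimate.

\begin{Lemma}\label{lem:bilinear}
Let $U,V\geq1$, and suppose $|\alpha-a/q|\leq q^{-2}$ with $\gcd(a,q)=1$. The square of the operator norm of the matrix $(e(\alpha ww'))_{|w|\leq U,\,|w'|\leq V}$ is
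\[
\ll(UV/q+U+V+q)\log 2q.
\]
\end{Lemma}

\begin{proof}
Multiply the matrix by its adjoint and apply Schur's test. The squared norm is $\ll\sum_{|h|\leq2U}\min(V,\|h\alpha\|^{-1})$, and this is $\ll(U/q+1)(V+q\log2q)$ by the standard estimate for such sums \cite[Chapter 13]{IK}.
\end{proof}

\subsection{Rich sets}

A rich set stays rich when finitely many elements are removed. In particular, we may always discard the elements that have a factor in common with a given integer.

\begin{Lemma}\label{lem:group}
Let $\cA$ be rich, let $G$ be a finite abelian group, written multiplicatively, and let $\phi\colon\cA\to G$ be any map. There is a rich set all of whose elements are products $a_1\cdots a_m$ of distinct elements of $\cA$ with $\phi(a_1)\cdots\phi(a_m)=1$.
\end{Lemma}

\begin{proof}
Let $m=|G|$. List each fibre of $\phi$ as $b_1<b_2<\dots$ and form the products $b'_j=b_{(j-1)m+1}\cdots b_{jm}$, ignoring an incomplete last block. These products, taken over all fibres, are pairwise coprime and have the required form. With $\sigma$ as in \eqref{eq:rich}, the inequality $b_j'\leq b_{jm}^m$ gives
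\[
\sum_{b'_j\leq x^m}(b_j')^{-\sigma/m}\geq\sum_{b_{jm}\leq x}b_{jm}^{-\sigma}\geq\frac1m\sum_{b_i\leq x}b_i^{-\sigma}-1.
\]
Summing over the fibres, we obtain \eqref{eq:rich} for the new set with exponent $\sigma/m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Let $E=E(f,z)$. We may assume $z\neq0$. By Lemma~\ref{lem:group} with $\phi=f$, it is enough to find a rich set on which $f$ takes values in a finite group of roots of unity.

(i) Suppose $|E\cap[N]|\geq N^{2\sigma}$ for large $N$. Let $\mathcal Q$ be the set of prime powers $q>1$ with $f(q)\neq0$. Every element of $E$ is a product of distinct elements of $\mathcal Q$, so
\[
N^{2\sigma}\leq|E\cap[N]|\leq N^\sigma\prod_{q\in\mathcal Q\cap[N]}(1+q^{-\sigma}).
\]
Hence $\sum_{q\in\mathcal Q\cap[N]}q^{-\sigma}\geq\sigma\log N$. If we keep only the least power of each prime that occurs in $\mathcal Q$, we retain at least a fraction $1-2^{-\sigma}$ of this sum, and so we obtain a rich set $\cA$. If $f$ takes a value $w$ infinitely often on $\cA$, then all powers of $w$ are values of $f$, so $w$ is a root of unity. It remains to discard the finitely many elements of $\cA$ at which $f$ takes other values.

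(ii) By Ruzsa's theorem (\cite{Ruzsa}; see \cite[Subsection 2.4]{BKLR}), if $z\neq0$ and $E(f,z)$ has positive density, then there is a finite group $G$ of roots of unity with $\sum_{f(p)\notin G}1/p<\infty$. By Mertens' theorem, the primes $p\in(\sqrt x,x]$ with $f(p)\in G$ then satisfy $\sum1/p\gg1$, and hence $\sum p^{-1/2}\gg x^{1/4}$. So the primes with $f(p)\in G$ form a rich set.
\end{proof}

\section{A Weyl inequality for products of sparse random integers}\label{sec:weyl}

Throughout this section $D\in\N$ and $\eps\in(0,1)$ are fixed, and $\Delta:=1+2+\dots+D$.

\begin{Definition}\label{def:admissible}
A random positive integer $\rn$ is \emph{$\eps$-spread} if $\Pr(d\mid\rn)\leq d^{-\eps}$ for all $d\in\N$. Independent $\eps$-spread random integers $\rn_1,\dots,\rn_k$ are \emph{admissible at scale $M$}, with \emph{sizes} $M_1,\dots,M_k\in[M,M^2]$, if
\begin{itemize}
\item all values of $\rn_i$ lie in $[M_i,2M_i]$;
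\item for $i\neq j$, every value of $\rn_i$ is coprime to every value of $\rn_j$.
\end{itemize}
\end{Definition}

For example, the $\rn_i$ may be uniformly distributed on arbitrary disjoint sets of at least $(2M)^\eps$ primes in $[M,2M]$. The goal of this section is the following estimate.

\begin{Theorem}\label{thm:weyl}
For every $\eta\in(0,1/4]$ there are $k\in\N$ and $c,M_0>0$, depending only on $D,\eps,\eta$, with the following property. Let $\rn_1,\dots,\rn_k$ be admissible at scale $M\geq M_0$, and put $X=M_1\cdots M_k$. If $P\in\R[x]$ has degree at most $D$ and $H_X(P)>X^\eta$, then
\[
\big|\EE\,\psi_1(\rn_1)\cdots\psi_k(\rn_k)\,e(P(\rn_1\cdots\rn_k))\big|\leq X^{-c}
\]
for all functions $\psi_i\colon\N\to\C$ of modulus at most $1$.
\end{Theorem}

\subsection{Iterated sums and products}

We regard $\Z^D$ as a ring under coordinatewise operations and put
\[
v(n):=(n,n^2,\dots,n^D),\qquad R_m:=\Z^D/v(m)\Z^D=\prod_{l=1}^D\Z/m^l\Z.
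\]
Then $v(mn)=v(m)v(n)$ and $|R_m|=m^\Delta$.

Let $\rn_1,\dots,\rn_k$ be admissible at scale $M$. We always assume that $M$ is large in terms of $D,\eps,k$ and any other fixed parameters. For all $a\in\N$, $w\in\Z\setminus\{0\}$ and $\lambda>0$, spreadness gives
\begin{equation}\label{eq:spread}
\Pr(\rn_i=a)\leq M^{-\eps},\qquad\Pr\big(\gcd(w,\rn_i)>M^\lambda\big)\leq\tau(|w|)M^{-\eps\lambda}.
\end{equation}
Define random vectors in $\Z^D$ by $\rW_0:=(1,\dots,1)$ and
\begin{equation}\label{eq:W}
\rW_j:=v(\rn_j)\rW_{j-1}-v(\rn'_j)\rW'_{j-1}\qquad(1\leq j\leq k),
\end{equation}
where $(\rn_j',\rW_{j-1}')$ is a copy of $(\rn_j,\rW_{j-1})$ that is independent of all variables introduced before it. Note that $\rW_j$ is independent of $\rn_{j+1},\dots,\rn_k$. By induction on $j\geq1$, its $l$-th coordinate satisfies
\begin{equation}\label{eq:Wbounds}
|\rW_{j,l}|\leq2^{j(l+1)}(M_1\cdots M_j)^l,\qquad\max_{w\in\Z}\Pr(\rW_{j,l}=w)\leq M^{-\eps}.
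\end{equation}
For the second bound, condition on $\rn_1'$ if $j=1$, and on $\rn_j,\rn_j',\rW'_{j-1}$ if $j>1$.

\begin{Definition}
Let $T,c>0$. A random vector $\rW\in\Z^D$ is \emph{$(T,c)$-diffuse} if $\Pr(\rW\in\Lambda)\leq M^{-c}$ for every $\Lambda\subset\Z^D$ with $|\Lambda|\leq T$. If $\rmod$ is a random positive integer independent of $\rW$, then $\rW$ is \emph{$(T,c)$-diffuse modulo $\rmod$} if
\[
\Pr\big(\rW\bmod v(\rmod)\in\Lambda_{\rmod}\big)\leq M^{-c}
\]
for every family of sets $\Lambda_m\subset R_m$ with $|\Lambda_m|\leq T$.
\end{Definition}

By \eqref{eq:Wbounds}, the vector $\rW_k$ lies in a box with $O((M_1\cdots M_k)^\Delta)$ integer points. The main step is to show that it nearly fills this box.

\begin{Proposition}\label{prop:fill}
For every $\zeta\in(0,1)$ there are $k\in\N$ and $c>0$, depending only on $D,\eps,\zeta$, such that $\rW_k$ is $((M_1\cdots M_k)^{\Delta-\zeta},c)$-diffuse whenever $\rn_1,\dots,\rn_k$ are admissible at a sufficiently large scale.
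\end{Proposition}

\subsection{A proof of Proposition~\ref{prop:fill}}

We need three lemmas. The first says that a set which is almost invariant under the dilations $v(a)/v(a_0)$, for polynomially many $a$, is almost invariant under all integer dilations of polynomial size. It adapts the ratio set argument of \cite{BGK,GK}. Here that argument is run in the rationals, and the resulting constant does not depend on the size of the group.

\begin{Lemma}\label{lem:ring}
There is $C_0=C_0(D,\eps)$ such that the following holds for large $M$. Let $\cG=\cG_1\times\dots\times\cG_D$ be a finite abelian group, on which $\Z^D$ acts coordinatewise. Let $A\subset[M^3]$ be a set of at least $M^{\eps/2}$ integers coprime to $|\cG|$, let $a_0\in A$, and let $\Gamma=-\Gamma$ be a non-empty subset of $\cG$. Assume that
\begin{enumerate}[label=(\roman*)]
\item multiplication by any integer $w\neq0$ has a kernel of size at most $|w|M^D$ on each $\cG_l$;
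\item each of the sets $\Gamma+\Gamma$ and $v(a)v(a_0)^{-1}\Gamma$, $a\in A$, is covered by at most $M$ translates of $\Gamma$.
\end{enumerate}
Then for every $\xi\in[M^{3D}]^D$ the set $\xi\Gamma$ is covered by at most $M^{C_0}$ translates of $\Gamma$.
\end{Lemma}

\begin{proof}
In this proof implied constants depend only on $D$ and $\eps$, and ``few'' means $M^{O(1)}$. The rules established below will be nested only $O(1)$ times.

The ring $\mathcal R=\Z[1/a_0]^D$ acts on $\cG$. Call $x\in\mathcal R$ \emph{tame} if $x\Gamma$ is covered by few translates of $\Gamma$. Call it \emph{small} if $v(a_0)x$ has integer coordinates of size $M^{O(1)}$. The elements $0$, $1$ and $g_a:=v(a)v(a_0)^{-1}$, $a\in A$, are tame. Products and negatives of tame elements are tame, and by (ii) so are sums. The \emph{support} of $x$ is the set of $l$ with $x_l\neq0$, and $1_J\in\mathcal R$ denotes the indicator vector of $J\subset[D]$.

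\smallskip
\noindent\emph{Division rule. Let $w$ be small and tame, with support $J$. If $x\in\mathcal R$ has support contained in $J$ and $wx$ is tame, then $x$ is tame. In particular, $1_J$ is tame.}
\smallskip

Put $\Gamma_J=1_J\Gamma$, so that $w\Gamma=w\Gamma_J$. Multiplying coverings by $1_J$, we see that $w\Gamma$, $wx\Gamma$ and $\Gamma_J+\Gamma_J$ are covered by few translates of $\Gamma_J$. By (i), the kernel $Z$ of $w$ on $1_J\cG$ has few elements. Hence
\[
|\Gamma_J+w\Gamma|\leq M^{O(1)}|\Gamma_J|\leq M^{O(1)}|w\Gamma|.
\]
By Lemma~\ref{lem:sumsets}(b), $\Gamma_J$ is covered by few translates of $w(\Gamma+\Gamma)$. It is therefore covered by few translates of $w\Gamma$, and so also by few translates of $\Gamma$. It follows that $w(x\Gamma)$ is covered by few translates of $w\Gamma_J$. The preimage under $w$ in $1_J\cG$ of such a translate is either empty or a translate of $\Gamma_J+Z$. Thus $x\Gamma$ is covered by few translates of $\Gamma_J$, and hence of $\Gamma$. This proves the rule.

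\smallskip
Let $L=\lfloor M^{3D}\rfloor$. We show by induction on $|J|$ that if $J\neq\emptyset$ and $1_J$ is tame, then $t1_{\{l\}}$ is tame for all $l\in J$ and all integers $0\leq t\leq L$. The lemma follows by taking $J=[D]$ and summing over $l$.

Say that $w$ \emph{splits} $J$ if it is small and tame and its support $J'$ is a non-empty proper subset of $J$. In that case $1_{J'}$ and $1_J-1_{J'}$ are tame, and the induction hypothesis finishes the proof.

We construct sets $S_0,S_1,\dots$ of small tame elements supported in $J$, beginning with $S_0=\{1_Jg_a:a\in A\}$. Suppose that $S_i$ has been constructed. If an element of $S_i-S_i$ splits $J$ we are done, so assume that all non-zero elements of $S_i-S_i$ have support $J$. Call an integer $t\in[0,L]$ \emph{attained} if $tw\in S_i-S_i$ for some non-zero $w\in S_i-S_i$. Then $0$ is attained, and by the division rule $t1_J$ is tame for every attained $t$.

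If every $t$ is attained, we stop. Otherwise let $t$ be the least integer that is not attained. Then $t1_J=(t-1)1_J+1_J$ is tame, so the elements of
\[
S_{i+1}:=\{s+ts':s,s'\in S_i\}
\]
are small and tame. Since $t$ is not attained, $|S_{i+1}|=|S_i|^2$.

The vectors in $v(a_0)S_i$ have integer coordinates in $[0,L(L+1)^i]$. Therefore
\[
M^{2^{i-1}\eps}\leq|A|^{2^i}=|S_i|\leq(L+1)^{(i+1)D},
\]
and the construction stops after $O(1)$ steps. So we may assume that $t1_J$ is tame for all $0\leq t\leq L$. If $|J|=1$, this is the assertion. If $|J|\geq2$, choose $l\in J$ and $a\in A\setminus\{a_0\}$. Since $a^l,a_0^l\leq L$, the element $(a_0^l1_J)g_a-a^l1_J$ is small and tame. Its support is $J\setminus\{l\}$, so it splits $J$.
\end{proof}

The second lemma is the sum-product step. For a single modulus the loss $M^{C_0}$ in Lemma~\ref{lem:ring} exceeds the size of the ring. We therefore apply that lemma to many values of the random modulus at once, so that they share the loss.

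\begin{Lemma}\label{lem:flatten}
For every $\gamma\in(0,1)$ there is $\kappa=\kappa(D,\eps,\gamma)>0$ with the following property. Let $j\geq1$, $j+1<i\leq k$, $c>0$ and $0<T\leq M^{-\gamma}M_i^\Delta$. If $\rW_j$ is $(T,c)$-diffuse modulo $\rn_i$ and $M$ is large, then $\rW_{j+1}$ is $(TM^\kappa,c')$-diffuse modulo $\rn_i$, where $c'=\frac12\min(c,\kappa)$.
\end{Lemma}

\begin{proof}
Put $\lambda=\gamma/(2\Delta)$ and fix an integer $K\geq2$ with $(C_0+1)/K\leq\eps\lambda/8$. We take $\kappa$ sufficiently small in terms of $\eps,\lambda,K$. The constants implied in $O(\kappa)$ and $O(K\kappa)$ are absolute.

Write $\rmod=\rn_i$ and $\rW_{j+1}=v(\rn)\rW-v(\rn')\rW'$. The five variables $\rmod,\rn,\rn',\rW,\rW'$ are independent, and $v(\rn)$ and $v(\rn')$ are units of $R_{\rmod}$. We use the same symbols for vectors and for their images in $R_{\rmod}$. Suppose, for a contradiction, that there are sets $\Lambda_m\subset R_m$ with $|\Lambda_m|\leq TM^\kappa$ and $\Pr(\rW_{j+1}\in\Lambda_{\rmod})>M^{-c'}$.

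\smallskip
\noindent\emph{Step 1: good moduli.}
Let $\mu_m$ be the distribution of $\rW$ in $R_m$, and put
\[
B_m:=\{x\in R_m:\ T^{-1}M^{-2\kappa}<\mu_m(x)\leq T^{-1}\}.
\]
Then $|B_m|\leq TM^{2\kappa}$. At most $T$ points have mass greater than $T^{-1}$, so by hypothesis $\rW$ is such a point with probability at most $M^{-c}$. Given $\rmod,\rn,\rn',\rW'$, the event $\rW_{j+1}\in\Lambda_{\rmod}$ confines $\rW$ to at most $TM^\kappa$ points. Those among them of mass at most $T^{-1}M^{-2\kappa}$ have total mass at most $M^{-\kappa}$. The same holds for $\rW'$. Hence the event
\begin{equation}\label{eq:event}
\rW,\rW'\in B_{\rmod}\quad\text{and}\quad v(\rn)\rW-v(\rn')\rW'\in\Lambda_{\rmod}
\end{equation}
has probability at least $M^{-c'}-2M^{-c}-2M^{-\kappa}\geq M^{-\kappa}$.

Call a pair $(x,x')\in R_m^2$ \emph{degenerate} if $\gcd(x_l-x_l',m)>M^\lambda$ for some $l$. By \eqref{eq:Wbounds}, with probability at least $1-DM^{-\eps}$ all coordinates of the integer vector $\rW-\rW'$ are non-zero, and they are bounded by a fixed power of $M$. So \eqref{eq:spread} shows that $(\rW,\rW')$ is degenerate in $R_{\rmod}$ with probability at most $M^{-\eps\lambda+o(1)}$. By Markov's inequality,
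\begin{equation}\label{eq:degenerate}
(\mu_m\otimes\mu_m)(\text{degenerate pairs})\leq M^{-\eps\lambda/2}
\end{equation}
for all $m$ outside a set of probability at most $M^{-\eps\lambda/3}$.

Call a value $m$ of $\rmod$ \emph{good} if \eqref{eq:degenerate} holds and \eqref{eq:event} has conditional probability at least $\frac12M^{-\kappa}$ given $\rmod=m$. Then
\[
\Pr(\rmod\text{ is good})\geq\tfrac12M^{-\kappa}-M^{-\eps\lambda/3}\geq M^{-2\kappa}.
\]

\noindent\emph{Step 2: an almost invariant set for each good modulus.}
Fix a good $m$. For $U,V\subset R_m$ write $U\approx V$ if $|U|,|V|\geq TM^{-O(\kappa)}$ and $|U-V|\leq TM^{O(\kappa)}$. This relation is symmetric and is preserved under multiplication by a unit. By Lemma~\ref{lem:sumsets}(a) it is transitive, up to a change of the implied constants. In particular, $U\approx V$ implies $U\approx U$, and hence $U\approx U_1$ for every $U_1\subset U$ with $|U_1|\geq TM^{-O(\kappa)}$.

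By averaging, there are a value $b$ of $\rn'$ and a set $A'_m$ of values of $\rn$, with $\Pr(\rn\in A'_m)\geq\frac14M^{-\kappa}$, such that for each $a\in A_m'$ at least $\frac14T^2M^{-\kappa}$ pairs $(x,x')\in B_m^2$ satisfy $v(a)x-v(b)x'\in\Lambda_m$. Lemma~\ref{lem:sumsets}(d) gives sets $U_a,V_a\subset B_m$ with $v(a)U_a\approx v(b)V_a$.

Each set $U_a\times V_a$ has density at least $M^{-O(\kappa)}$ in $B_m^2$. By the Cauchy--Schwarz inequality, the intersection of two of them has expected density at least $M^{-O(\kappa)}$, when the two indices are independent copies of $\rn$ conditioned to lie in $A'_m$. So there are $a_*\in A_m'$ and $A_m\subset A'_m$, with $\Pr(\rn\in A_m)\geq M^{-O(\kappa)}$, such that
\[
|U_a\cap U_{a_*}|,\ |V_a\cap V_{a_*}|\geq TM^{-O(\kappa)}\qquad(a\in A_m).
\]
Put $S_m=U_{a_*}$. For $a\in A_m$ we have $U_a\approx U_a\cap S_m\approx S_m$, and similarly $V_a\approx V_{a_*}$. Thus $v(a)S_m\approx v(b)V_{a_*}$. The right-hand side does not depend on $a$, so
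\[
v(a)v(a_0)^{-1}S_m\approx S_m\qquad(a,a_0\in A_m).
\]

Let $\Gamma_m=S_m-S_m$. By Lemma~\ref{lem:sumsets}(c), $|\Gamma_m+\Gamma_m+S_m|\leq M^{O(\kappa)}|S_m|$. By Lemma~\ref{lem:sumsets}(b), both $\Gamma_m+\Gamma_m$ and $v(a)v(a_0)^{-1}S_m$ are covered by $M^{O(\kappa)}$ translates of $\Gamma_m$. Taking differences, we conclude that for all $a,a_0\in A_m$,
\begin{equation}\label{eq:cover}
\Gamma_m+\Gamma_m\ \text{ and }\ v(a)v(a_0)^{-1}\Gamma_m\ \text{ are covered by $M^{O(\kappa)}$ translates of $\Gamma_m$.}
\end{equation}

\noindent\emph{Step 3: many moduli at once.}
Put $A_m=\emptyset$ when $m$ is not good, and let $\rmod_1,\dots,\rmod_K$ be independent copies of $\rmod$. By H\"older's inequality,
\[
\Pr(\rn\in A_{\rmod_1}\cap\dots\cap A_{\rmod_K})\geq\Pr(\rn\in A_{\rmod})^K\geq M^{-O(K\kappa)}.
\]
By \eqref{eq:spread}, the probability that $\gcd(\rmod_s,\rmod_t)>M^{1/K^2}$ for some $s\neq t$ is at most $M^{-\eps/K^2+o(1)}$, which is much smaller. So we can fix good $m_1,\dots,m_K$, with pairwise greatest common divisors at most $M^{1/K^2}$, such that $A:=A_{m_1}\cap\dots\cap A_{m_K}$ satisfies $\Pr(\rn\in A)\geq M^{-O(K\kappa)}$. By \eqref{eq:spread}, $|A|\geq M^{\eps/2}$.

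We apply Lemma~\ref{lem:ring} to $\cG=\prod_sR_{m_s}$ and $\Gamma=\prod_s\Gamma_{m_s}$, with $\cG_l=\prod_s\Z/m_s^l\Z$. The elements of $A$ are coprime to $|\cG|$ by admissibility. Hypothesis (ii) follows from \eqref{eq:cover}. Hypothesis (i) holds because, as one checks prime by prime,
\[
\prod_s\gcd(w,m_s^l)\leq|w|\prod_{s<t}\gcd(m_s,m_t)^l\leq|w|M^D.
\]
Hence every $\xi\in[M^{3D}]^D$ satisfies
\[
\prod_{s=1}^K\frac{|\Gamma_{m_s}+\xi\Gamma_{m_s}|}{|\Gamma_{m_s}|}=\frac{|\Gamma+\xi\Gamma|}{|\Gamma|}\leq M^{C_0+1}.
\]
For each $\xi$, one of the factors is at most $M^{\eps\lambda/8}$. Some $m\in\{m_1,\dots,m_K\}$ provides such a factor for a proportion at least $1/K$ of all $\xi$. Each element of $R_m$ is the image of a proportion at most $2^D/|R_m|$ of the box $[M^{3D}]^D$. Writing $S=S_m$, we obtain at least $|R_m|/(2^DK)$ elements $\xi\in R_m$ with
\begin{equation}\label{eq:allxi}
|S+\xi S|\leq|\Gamma_m+\xi\Gamma_m|\leq M^{\eps\lambda/8+O(\kappa)}|S|\leq M^{\eps\lambda/4}|S|.
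\end{equation}

\noindent\emph{Step 4: the contradiction.}
We count the solutions of
\[
x_1-x_2=\xi(x_3-x_4),\qquad\xi\in R_m,\quad x_1,\dots,x_4\in S.
\]
By \eqref{eq:allxi} and the Cauchy--Schwarz inequality, there are at least $(2^DK)^{-1}M^{-\eps\lambda/4}|R_m||S|^3$ of them.

Since $S\subset B_m$, the bound \eqref{eq:degenerate} shows that $S^2$ contains at most $M^{-\eps\lambda/2+4\kappa}T^2\leq M^{-\eps\lambda/3}|S|^2$ degenerate pairs. So at most $M^{-\eps\lambda/3}|R_m||S|^3$ solutions have $(x_3,x_4)$ degenerate, which is a negligible part of the total. If $(x_3,x_4)$ is not degenerate, then multiplication by $x_3-x_4$ on $R_m$ has a kernel of size at most $M^{\lambda\Delta}=M^{\gamma/2}$. There are thus at most $M^{\gamma/2}|S|^4$ other solutions. As $|R_m|\geq M_i^\Delta\geq TM^\gamma$ and $\eps\lambda\leq\gamma/2$, we get
\[
|S|\gg M^{-\gamma/2-\eps\lambda/4}|R_m|\geq TM^{3\gamma/8}.
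\]
This contradicts $|S|\leq|B_m|\leq TM^{2\kappa}$.
\end{proof}

The third lemma converts equidistribution modulo the next variable into growth in $\Z^D$. Splitting into residue classes in this way is familiar from the study of sums of dilates (cf.\ \cite{BS}).

\begin{Lemma}\label{lem:gain}
Let $\gamma,c,T,T'>0$ and $1\leq j<k$. Suppose that $\rW_j$ is $(T,c)$-diffuse, and that it is $(T',c)$-diffuse modulo $\rn_{j+1}$. If $M$ is large, then $\rW_{j+1}$ is $(TT'M^{-\gamma},c')$-diffuse, where $c'=\frac12\min(c,\eps\gamma/\Delta)$.
\end{Lemma}

\begin{proof}
Write $\rW_{j+1}=v(\rn)\rW-v(\rn')\rW'$, and let $|\Lambda|\leq TT'M^{-\gamma}$. Call a residue class in $R_a$ \emph{crowded} if it contains more than $T$ points of $\Lambda$. For each $a$ there are at most $T'M^{-\gamma}$ crowded classes. The class of $\rW_{j+1}$ in $R_{\rn}$ is that of $-v(\rn')\rW'$.

By \eqref{eq:spread}, we have $\gcd(\rn,\rn')>M^{\gamma/\Delta}$ with probability at most $M^{-\eps\gamma/\Delta+o(1)}$. If $\gcd(a,b)\leq M^{\gamma/\Delta}$, then multiplication by $v(b)$ on $R_a$ has a kernel of size $\gcd(a,b)^\Delta\leq M^\gamma$. In that case $-v(b)x$ is crowded for at most $T'$ elements $x\in R_a$. Conditioning on $\rn'$ and using the second hypothesis, we find that the class of $\rW_{j+1}$ is crowded with probability at most $M^{-c}+M^{-\eps\gamma/\Delta+o(1)}$.

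Now fix $\rn,\rn',\rW'$ for which this class is not crowded. The event $\rW_{j+1}\in\Lambda$ then confines $\rW$ to at most $T$ points, so its conditional probability is at most $M^{-c}$. Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
Let $\gamma=\zeta/4$, let $\kappa$ be given by Lemma~\ref{lem:flatten}, and put
\[
t=\lceil2\Delta/\kappa\rceil,\qquad j_0=t+1,\qquad k=\lceil4\Delta j_0/\zeta\rceil.
\]
Let $j_0\leq j<k$. The number $T_0=M^{-\gamma-t\kappa}M_{j+1}^\Delta$ is less than $1$, so $\rW_{j-t}$ is trivially $(T_0,1)$-diffuse modulo $\rn_{j+1}$. Applying Lemma~\ref{lem:flatten} $t$ times with $i=j+1$, we see that $\rW_j$ is $(M^{-\gamma}M_{j+1}^\Delta,c_1)$-diffuse modulo $\rn_{j+1}$, for some $c_1=c_1(D,\eps,\zeta)>0$.

By \eqref{eq:Wbounds}, $\rW_{j_0}$ is $(1,\eps)$-diffuse. We apply Lemma~\ref{lem:gain} for $j=j_0,\dots,k-1$. It follows that $\rW_k$ is $(T,c)$-diffuse for some $c=c(D,\eps,\zeta)>0$, where
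\[
T=\prod_{j_0<i\leq k}M_i^\Delta M^{-2\gamma}\geq(M_1\cdots M_k)^\Delta M^{-2\Delta j_0-2\gamma k}\geq(M_1\cdots M_k)^{\Delta}M^{-\zeta k}.
\]
Since $M^k\leq M_1\cdots M_k$, the proposition follows.
\end{proof}

\subsection{A proof of Theorem~\ref{thm:weyl}}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Let $\zeta=\eta/(2D)$, let $h$ be the number of variables that Proposition~\ref{prop:fill} provides for this $\zeta$, and put $k=2h$. Construct $\rW_j$ from $\rn_1,\dots,\rn_h$ as in \eqref{eq:W}. Independently, construct $\widetilde\rW_j$ from $\rn_{h+1},\dots,\rn_k$. Put
\[
X_1=M_1\cdots M_h,\qquad X_2=X/X_1,\qquad Q=X^{\eta/D}.
\]
Then $X_1,X_2\geq M^h\geq X^{1/4}\geq Q$. We may assume that $P(n)=\alpha\cdot v(n)$, where $\alpha=(\alpha_1,\dots,\alpha_D)$ and the dot denotes the scalar product. Let $\delta$ be the quantity to be bounded.

Let $(\mathbf Y,\boldsymbol\phi)$ and $(\mathbf Z,\boldsymbol\omega)$ be independent pairs, each consisting of a random vector in $\Z^D$ and a random weight of modulus at most $1$. Let $(\mathbf Z',\boldsymbol\omega')$ be an independent copy of the second pair. The Cauchy--Schwarz inequality in the first pair gives
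\[
\big|\EE\,\boldsymbol\phi\,\boldsymbol\omega\,e(\alpha\cdot\mathbf Y\mathbf Z)\big|^2\leq\EE\,\boldsymbol\omega\,\overline{\boldsymbol\omega'}\,e\big(\alpha\cdot\mathbf Y(\mathbf Z-\mathbf Z')\big).
\]
We apply this with $\mathbf Z=v(\rn_j)\rW_{j-1}$ for $j=1,\dots,h$, and then with $\mathbf Z=v(\rn_{h+j})\widetilde\rW_{j-1}$ for $j=1,\dots,h$. Each time $\mathbf Y$ is the product of the remaining factors. The first application removes $\psi_2,\dots,\psi_k$, and application number $h+1$ removes the weight inherited from $\psi_1$. The outcome is
\begin{equation}\label{eq:CS}
\delta^{2^k}\leq\EE\,e(\alpha\cdot\rW_h\widetilde\rW_h).
\end{equation}

By Proposition~\ref{prop:fill}, the atoms of $\rW_h$ of mass greater than $X_1^{\zeta-\Delta}$ have total mass at most $M^{-c_1}$, where $c_1=c_1(D,\eps,\eta)>0$. The rest of its distribution has $\ell^2$-norm at most $X_1^{(\zeta-\Delta)/2}$. The same holds for $\widetilde\rW_h$, with $X_2$ in place of $X_1$.

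The right-hand side of \eqref{eq:CS} is a bilinear form in the two distributions. Its matrix is the tensor product of the matrices $\Phi_l=(e(\alpha_lww'))$, $1\leq l\leq D$, where $|w|\ll X_1^l$ and $|w'|\ll X_2^l$ by \eqref{eq:Wbounds}. Therefore
\begin{equation}\label{eq:bil}
\delta^{2^k}\leq2M^{-c_1}+X^{(\zeta-\Delta)/2}\prod_{l=1}^D\|\Phi_l\|_{\mathrm{op}}.
\end{equation}
For every $l$ we have the trivial bound $\|\Phi_l\|_{\mathrm{op}}^2\ll X^l$.

If for every $l$ there were $q_l\leq Q$ with $\|q_l\alpha_l\|\leq QX^{-l}$, then $q=q_1\cdots q_D$ would show that $H_X(P)\leq Q^D=X^\eta$. So there is an $l$ for which no such $q_l$ exists. By Dirichlet's theorem there are coprime $a,q$ with $1\leq q\leq X^l/Q$ and $|q\alpha_l-a|\leq QX^{-l}$, and necessarily $q>Q$. For this $l$, Lemma~\ref{lem:bilinear} gives $\|\Phi_l\|_{\mathrm{op}}^2\ll X^lQ^{-1}\log X$. Hence the last term in \eqref{eq:bil} is $\ll X^{-\eta/(4D)}\sqrt{\log X}$. Since $M\geq X^{1/(2k)}$, the theorem follows.
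\end{proof}

\section{The structure theorem for $\Dpoly$}\label{sec:structure}

We deduce Theorem~\ref{thm:A} from the following statement about rich sets.

\begin{Theorem}\label{thm:rich}
Let $\cA$ be rich. There are $\theta,c_0>0$ such that for every large real $N$ there is a $\theta$-spread random integer $\rn\in[c_0N,N]$ with the following properties. All values of $\rn$ are products of distinct elements of $\cA$. For every $D\in\N$, every $P\in\R[x]$ of degree at most $D$ and every $g\in\cm$,
\[
|\EE\,g(\rn)e(P(\rn))|\ll H_N(P)^{-c},
\]
where $c>0$ and the implied constant depend only on $\cA$ and $D$.
\end{Theorem}

Theorem~\ref{thm:weyl} applies only when the height is at least a power of the scale. To cover all heights, we build $\rn$ so that it has independent factors at every scale.

\subsection{Construction of the measures}\label{subsec:construction}

\begin{Lemma}\label{lem:cells}
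Let $\cA$ be rich. There are $\theta\in(0,1)$ and pairwise disjoint finite sets $G_1,G_2,\ldots\subset\cA$, with $y_i:=\min G_i$ increasing, such that
\begin{enumerate}[label=(\alph*)]
\item $|G_i|\geq(\max G_i)^\theta$ for all $i$;
\item $\prod_{i}(\max G_i)/y_i\leq2$;
\item $\log y_i=o(i)$ as $i\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\sigma$ be as in \eqref{eq:rich} and put $\theta=\sigma/8$. For each power of two $Y$, let $t_Y=|\cA\cap[Y,2Y)|$. Fix a large constant $Y_0$. For $Y\geq Y_0$, divide $[Y,2Y)$ into $\lceil Y^\theta\rceil$ intervals of equal length, and select one that contains the most elements of $\cA$. List these elements in increasing order and cut the list into consecutive blocks of size $\lceil(2Y)^\theta\rceil$, ignoring an incomplete last block. Let $G_1,G_2,\dots$ be all the blocks so obtained, in increasing order.

Property (a) is clear. The blocks that come from one value of $Y$ contribute at most $1+Y^{-\theta}$ to the product in (b), so (b) holds if $Y_0$ is large.

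For (c), let $x$ be large. By \eqref{eq:rich} we have $\sum_{Y\leq x}t_YY^{-\sigma}\gg\log x$. As $\sum_YY^{-\sigma/2}$ converges, some $Y\leq x$ satisfies $t_Y\gg Y^{\sigma/2}\log x$. Then $Y\geq t_Y\gg\log x$, so $Y\geq Y_0$. This $Y$ produces $\gg Y^{\sigma/4}\log x\gg(\log x)^{1+\sigma/4}$ blocks, all lying below $2x$. In particular there are infinitely many blocks. Taking $x=y_i/2$ gives $i\gg(\log y_i)^{1+\sigma/4}$, which proves (c).
\end{proof}

Let $\ra_1,\ra_2,\dots$ be independent, with $\ra_i$ uniformly distributed on $G_i$. For a finite set $I\subset\N$ put
\[
\ra_I:=\prod_{i\in I}\ra_i,\qquad y_I:=\prod_{i\in I}y_i.
\]

\begin{Lemma}\label{lem:spread}
The random integer $\ra_I$ is $\theta$-spread and lies in $[y_I,2y_I]$.
\end{Lemma}

\begin{proof}
The second assertion follows from Lemma~\ref{lem:cells}(b). Suppose that $d$ divides some value of $\ra_I$. Each prime factor of $d$ divides exactly one element of $\cA$. Let $b_1,\dots,b_w$ be the distinct elements arising in this way. They lie in distinct blocks $G_i$ with $i\in I$, and $d\mid b_1\cdots b_w$. The event $d\mid\ra_I$ requires all of them to be chosen. By Lemma~\ref{lem:cells}(a), this has probability at most $(b_1\cdots b_w)^{-\theta}\leq d^{-\theta}$.
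\end{proof}

\begin{Lemma}\label{lem:size}
There is $c_0>0$ such that for every large $N$ one can find an odd integer $J$ and a set $I\subset[J+1]$, containing all odd $i\leq J$, with $c_0N\leq y_I\leq N/2$.
\end{Lemma}

\begin{proof}
Let $J$ be the largest odd integer with $y_1y_3\cdots y_J\leq N/2$. Then $R:=N/(2y_1y_3\cdots y_J)$ satisfies $1\leq R<y_{J+2}$.

Put $b_j=\log y_{2j}\geq\log2$. By Lemma~\ref{lem:cells}(c), there is a constant $B$ with $b_{j+1}\leq B+b_1+\dots+b_j$ for all $j\geq0$. By induction on $j$, the intervals $[s,s+B]$, where $s$ runs over the subset sums of $b_1,\dots,b_j$, cover $[0,B+b_1+\dots+b_j]$. Hence there is a finite set $I'$ of even indices with $e^{-B}R\leq y_{I'}\leq R$. Since $R<y_{J+2}$, we have $I'\subset[J+1]$. Take $I=I'\cup\{1,3,\dots,J\}$.
\end{proof}

\subsection{A proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
Let $I$ and $J$ be as in Lemma~\ref{lem:size}, and put $\rn=\ra_I$. By Lemma~\ref{lem:spread}, only the exponential sum estimate remains to be proved. Let $Q=H_N(P)$. We may assume that $Q$ is large in terms of $\cA$ and $D$. Then so is $N$, because $Q\leq N^D$.

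For $i\leq J+1$ put $I_i=I\cap[i]$ and $X_i=y_{I_i}$. As $I_i$ contains all odd numbers up to $i$, we have $X_i\geq2^{i/2}$. As $X_i\leq y_1\cdots y_i$, the index $i$ tends to infinity with $X_i$. So Lemma~\ref{lem:cells}(c) gives
\begin{equation}\label{eq:fine}
\max_{j\leq i}y_j=X_i^{o(1)}\qquad\text{as $X_i\to\infty$, uniformly in $N$.}
\end{equation}

Let $k$ and $c_1$ be the constants given by Theorem~\ref{thm:weyl} for $\eps=\theta$ and $\eta=1/10$. If $X=X_i$ is large, then by \eqref{eq:fine} we can partition $I_i$ into sets $K_1,\dots,K_k$ with $y_{K_s}=X^{1/k+o(1)}$. By Lemma~\ref{lem:spread}, the variables $\ra_{K_1},\dots,\ra_{K_k}$ are admissible at scale $X^{2/(3k)}$, with sizes $y_{K_s}$. They are pairwise coprime, so $g(\ra_{I_i})=\prod_sg(\ra_{K_s})$. Hence, for every real polynomial $P'$ of degree at most $D$,
\begin{equation}\label{eq:atscale}
H_X(P')>X^{1/10}\quad\Longrightarrow\quad|\EE\,g(\ra_{I_i})e(P'(\ra_{I_i}))|\leq X^{-c_1}.
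\end{equation}

Suppose first that $Q\geq N^{1/8}$. Take $i=J+1$, so that $c_0N\leq X\leq N$ and $H_X(P)\gg Q$. Then \eqref{eq:atscale} applies to $P$ and gives the bound $X^{-c_1}\ll Q^{-c_1/D}$.

Now suppose that $Q<N^{1/8}$. Let $i$ be the least index with $X_i\geq Q^3$. By \eqref{eq:fine}, $X=X_i$ satisfies $Q^3\leq X\leq Q^4$. Write $\rn=\rmod\,\ra_{I_i}$, where $\rmod=\ra_{I\setminus I_i}$. Every value $m$ of $\rmod$ satisfies $c_0N\leq mX\leq N$. Put $P_m(x)=P(mx)$.

Let $q$ attain the minimum in the definition of $H_N(P)$, and write the coefficients of $P$ as $\alpha_l=a_l/q+\beta_l$, where $a_l\in\Z$ and $q|\beta_l|=\|q\alpha_l\|$. Then
\begin{equation}\label{eq:Q}
Q=\max\{q,\ qN|\beta_1|,\ \dots,\ qN^D|\beta_D|\},
\end{equation}
and $\gcd(q,a_1,\dots,a_D)=1$ by minimality. We claim that
\begin{equation}\label{eq:claim}
H_X(P_m)\leq Q^{1/2}\quad\Longrightarrow\quad\gcd(q,m)\gg Q^{1/(2D)}.
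\end{equation}

To see this, suppose that $q'\leq Q^{1/2}$ and $\|q'm^l\alpha_l\|\leq Q^{1/2}X^{-l}$ for all $l\in[D]$. By \eqref{eq:Q} and $mX\leq N$, we have $|q'm^l\beta_l|\leq Q^{3/2}/(qX)<1/2$. Therefore
\[
\Big\|\frac{q'm^la_l}q\Big\|\leq\frac{Q^{1/2}}X+\frac{Q^{3/2}}{qX}\leq\frac{2Q^{3/2}}{qX}<\frac1q,
\]
so $q\mid q'm^la_l$ for all $l$. This has two consequences. First, $q\mid q'm^D$, and hence
\[
q\leq q'\gcd(q,m)^D\leq Q^{1/2}\gcd(q,m)^D.
\]
Second, $|q'm^l\beta_l|=\|q'm^l\alpha_l\|\leq Q^{1/2}X^{-l}$, and hence
\[
qN^l|\beta_l|\leq\frac q{q'}\,Q^{1/2}\Big(\frac N{mX}\Big)^l\ll Q^{1/2}\gcd(q,m)^D.
\]
Inserting these bounds into \eqref{eq:Q} proves \eqref{eq:claim}.

Since $\rmod$ is $\theta$-spread and $q\leq Q$, the claim shows that
\[
\Pr\big(H_X(P_{\rmod})\leq Q^{1/2}\big)\ll\tau(q)Q^{-\theta/(2D)}\ll Q^{-\theta/(4D)}.
\]
For all other values $m$ we have $H_X(P_m)>Q^{1/2}\geq X^{1/8}$, so \eqref{eq:atscale} applies to $P_m$. Conditioning on $\rmod$ and using $g(\rn)=g(\rmod)g(\ra_{I_i})$, we obtain
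\[
|\EE\,g(\rn)e(P(\rn))|\ll Q^{-\theta/(4D)}+Q^{-3c_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $E=E(f,z)$. If $z\neq0$, start from a rich set on which $f=1$. If $z=0$, start from the set of all primes. Discard the elements that are not coprime to $ru$, and apply Lemma~\ref{lem:group} with $G=(\Z/u\Z)^*$ and $\phi(a)=a\bmod u$. We obtain a rich set $\cA$ such that every product $n$ of distinct elements of $\cA$ satisfies
\[
\gcd(n,r)=1,\qquad n\equiv1\bmod u,\qquad f(rn)=zf(n)=z.
\]

Let $\rn$ be given by Theorem~\ref{thm:rich} with $N/r$ in place of $N$, and let $\nu_N$ be the distribution of $r\rn$. It is supported on $E\cap(r+u\Z)\cap[c_0N,N]$, and by spreadness its atoms have mass at most $(c_0N/r)^{-\theta}$. Put $P_r(x)=P(rx)$. Replacing $q$ by $qr^D$ in the definition of the height shows that $H_N(P)\leq r^DH_{N/r}(P_r)$. As $g(r\rn)=g(r)g(\rn)$, the estimate \eqref{eq:main} follows from Theorem~\ref{thm:rich} applied to $P_r$.
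\end{proof}

\section{Applications to additive number theory and ergodic theory}\label{sec:appl}

\subsection{Proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}}

The passage from a log-free Weyl inequality to a basis is standard (cf.\ \cite[Section 3]{Green}).

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $p$ have degree $D$ and leading coefficient $b$, and put $V=p(E)\cap\N$. Let $\nu_N$ be given by Theorem~\ref{thm:A}, for $u=1$ and any $r\in E$, and put
\[
F(\alpha)=\sum_n\nu_N(n)e(\alpha p(n)).
\]
If $H_N(\alpha p)\leq T$, then $\|qb\alpha\|\leq TN^{-D}$ for some $q\leq T$. The set of such $\alpha\in[0,1)$ has measure at most $2T^2N^{-D}$. Fix an integer $s>1/c$. Decomposing dyadically according to the height and using \eqref{eq:main} with $g=1$, we get
\[
\int_0^1|F(\alpha)|^{2s}\,d\alpha\ll\sum_{t\geq0}2^{-2sct}\,2^{2t}N^{-D}\ll N^{-D}.
\]
The integral is the squared $\ell^2$-norm of the distribution of $p(\rn_1)+\dots+p(\rn_s)$, where the $\rn_i$ are independent with law $\nu_N$. By the Cauchy--Schwarz inequality, this sum has $\gg N^D$ values. For large $N$ they are sums of $s$ elements of $V$, and they are $O(N^D)$. So the set $V_s$ of sums of $s$ elements of $V$ has positive lower density.

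Let $d=\gcd(V)$. The set $\{0,1\}\cup d^{-1}V_s$ has positive Schnirelmann density. By Schnirelmann's theorem \cite[Chapter 7]{Nathanson}, there is $h$ such that every non-negative integer is a sum of $h$ of its elements. Thus every integer $m\geq0$ is the sum of an integer $j\in[0,h]$ and at most $hs$ elements of $d^{-1}V$. Since $\gcd(d^{-1}V)=1$, there are $m_0$ and $h'$ such that each of $m_0,\dots,m_0+h$ is a sum of at most $h'$ elements of $d^{-1}V$. It follows that $d(m+m_0)$ is a sum of at most $hs+h'$ elements of $V$, for every $m\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
If $E$ has polynomial growth, then $E\in\Dpoly$ by Proposition~\ref{prop:class}, and Theorem~\ref{thm:B} gives the other two statements. Conversely, if $V$ is a basis, then $(|V\cap[N]|+1)^s\gg N$ for some $s$, so $V$ has polynomial growth. If $p(E)\cap\N$ has polynomial growth, then so does $E$.
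\end{proof}

\subsection{Proof of Corollary~\ref{cor:D}}

We follow Furstenberg's spectral argument \cite{Furstenberg}.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Clearly (iii) implies (ii). The rotation on $\Z/u\Z$ shows that (ii) implies (i).

Assume (i). By the spectral theorem there is a finite positive measure $\rho$ on $[0,1)^\ell$ such that
\[
\mu\big(A\cap T_1^{-p_1(n)}\cdots T_\ell^{-p_\ell(n)}A\big)=\int e(P_t(n))\,d\rho(t),\qquad P_t:=t_1p_1+\dots+t_\ell p_\ell.
\]
The mass $\rho(\{0\})$ is the squared norm of the projection of $1_A$ onto the jointly invariant functions, so it is at least $\mu(A)^2$. Let $\Omega_u=\{t:uP_t\in\Z[x]\}$ and $\Omega=\bigcup_u\Omega_u$. The sets $\Omega_{j!}$ increase to $\Omega$, so we can fix $u$ with $\rho(\Omega\setminus\Omega_u)<\delta/3$.

By (i) and Theorem~\ref{thm:A}, there are measures $\nu_N$ on $E\cap(r+u\Z)\cap[\eps N,N]$ that satisfy \eqref{eq:main} and have atoms of mass at most $N^{-\eps}$. If $t\in\Omega_u$, then $e(P_t(n-r))=1$ on the support of $\nu_N$, because $P_t(0)=0$. If $t\notin\Omega$, then $P_t(x-r)$ has an irrational coefficient in positive degree. Its height then tends to infinity with $N$, so $\sum_n\nu_N(n)e(P_t(n-r))\to0$. By dominated convergence, for large $N$,
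\[
\sum_n\nu_N(n)\int e(P_t(n-r))\,d\rho(t)\geq\rho(\Omega_u)-\frac\delta2\geq\mu(A)^2-\frac\delta2.
\]
The integral is at most $1$. It therefore exceeds $\mu(A)^2-\delta$ on a set of $\nu_N$-measure at least $\delta/2$, and such a set has at least $\delta N^\eps/2$ elements. This proves (iii).
\end{proof}

\subsection{Limits of the results}

\begin{Example}\label{ex:semigroup}
Corollary~\ref{cor:C} fails for functions with infinitely many values. Let $f$ be completely multiplicative, with $f(2)=1/2$ and $f(p)=2^{\lfloor\log_2p\rfloor}$ for odd primes $p$. Then $E=E(f,1)=\{mf(m):m\text{ odd}\}$ is a multiplicative semigroup containing $1$. For odd $m$ we have $\sqrt m\leq f(m)\leq m$. Hence $|E\cap[N]|\gg\sqrt N$, and every $n\in E$ is divisible by a power of two that is at least $n^{1/3}$.

Suppose that $2^L-1=n_1+\dots+n_s$ with $n_1\leq\dots\leq n_s$ in $E$. For $0\leq j<s$, the number
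\[
1+n_1+\dots+n_j=2^L-n_{j+1}-\dots-n_s
\]
is divisible by a power of two that is at least $n_{j+1}^{1/3}$. So $n_{j+1}\leq(1+n_1+\dots+n_j)^3$, and $L$ is bounded in terms of $s$. Thus $E$ is not a basis.
\end{Example}

\begin{Example}\label{ex:weights}
Weights are needed in Theorem~\ref{thm:A}. Fix an irrational $\alpha$ and a rapidly increasing sequence $N_j$. By the pigeonhole principle, there is a set $\cP_j$ of $\gg N_j/\log N_j$ primes $p\in(N_j/2,N_j]$ for which the points $p\alpha\bmod1$ lie in one arc of length $1/10$. Let $E$ be the set of integers in which each prime occurs to an even power, except that primes in $\bigcup_j\cP_j$ may also occur to the first power. Then $1_E$ is multiplicative, and $E$ contains the squares. The number of elements of $E\cap[N_j]$ outside $\cP_j$ is at most $2^{N_{j-1}}\sqrt{N_j}=o(|\cP_j|)$. So the unweighted averages of $e(n\alpha)$ over $E\cap[N]$ do not tend to zero.
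\end{Example}

\begin{Example}
Some growth condition is needed in Corollary~\ref{cor:D}. By a nested interval construction, choose $\alpha\in[2/5,3/5]$ and primes $p_1<p_2<\dots$ with $\|p_j\alpha\|\leq1/(10p_1\cdots p_{j-1})$ for all $j$. Let $E$ be the set of products of distinct $p_j$, including $1$. Then $1_E$ is multiplicative, and condition (i) of Corollary~\ref{cor:D} holds with $r=1$. However, every $n\in E\setminus\{1\}$ satisfies $\|n\alpha\|\leq1/10$, and hence $\|(n-1)\alpha\|\geq3/10$. So $E-1$ is not a set of recurrence.
\end{Example}

\end{document}
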